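\documentclass[aps,prd,a4paper,10pt]{revtex4}
\usepackage{amsmath,amssymb,bm}
\def\msol{M_{\odot}}
\def\meff{m_{\rm eff}}
\def\pdf{P_{\rm DF}}
\def\pgw{P_{\rm GW}}
\def\E{\mathcal{E}}
\def\SN{\mathcal{S}}

\begin{document}

\title{Gravitational-wave phase noise as a probe of the constituents of dark matter mini-spikes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A dark matter (DM) mini-spike around an intermediate mass black hole drags on an inspiraling compact object, so the mean gravitational-wave (GW) phase reveals the density and slope of the spike. We show that the fluctuation about this mean gives a further parameter, the mass $m$ of the DM constituents. For compact constituents and for ultralight bosons, the phase acquires an integrated Brownian motion. We obtain its strength in closed form for Newtonian circular orbits, to leading order in the Coulomb logarithm, in the limits of weak and strong feedback on the spike. For compact constituents, the ratio of noise to friction is independent of the density and of the Coulomb logarithm. At slope $7/3$ it differs by only 20\% between the two limits. We prove a lower bound on the noise that survives the fit of any given number of waveform parameters. For a five-year inspiral of a $1\msol$ object into a $10^3\msol$ black hole with signal-to-noise ratio $\SN$, we estimate that the noise is detectable for compact constituents above $2\times10^{-9}(30/\SN)^2\msol$ and for bosons below $2\times10^{-12}(\SN/30)^{2/3}$~eV. At $\SN=30$, the first value is six orders of magnitude below the existing counting bound applied to the same system. The noise also sets a floor on the error of the fitted slope.
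\end{abstract}

\maketitle

\section{Introduction}

The mass of the objects that make up dark matter (DM) is unknown, and the candidates range from ultralight bosons to primordial black holes. Dense DM configurations offer a way to test them through gravity alone. A black hole that grows slowly compresses its halo into a spike \cite{GS}, and such a structure may persist around an intermediate mass black hole (IMBH) \cite{mini}. How often it survives is still debated \cite{survival}.

Eda, Itoh, Kuroyanagi and Silk \cite{Eda} computed the gravitational-wave (GW) signal of a compact object that inspirals through a mini-spike under dynamical friction. They found that a space-borne detector could measure two DM parameters, the slope $\alpha$ and the normalization of the density. Later work showed that the binary erodes the spike \cite{Kavanagh}, and that the two parameters remain measurable despite this feedback \cite{Coogan}. The erosion has been followed in $N$-body simulations \cite{Mukherjee,SK}, and the friction has been treated relativistically \cite{VKB}.

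These waveforms describe the mean friction, which carries no information on the constituent mass $m$ if the constituents are classical and much lighter than the binary. For such DM, Hannuksela, Ng and Li \cite{HNL} bounded $m$ by requiring at least one constituent in the probed volume, and left the case of many constituents open. For bosons, wave effects do change the mean waveform. Kim et al.\ \cite{Kim} found sensitivity near $10^{-13}$~eV, and Vicente et al.\ \cite{VDKB} showed with relativistic waveforms that the boson mass can be inferred in this way.

In this paper, we extend the waveform to include the fluctuation of the friction, and we obtain three results.
\begin{enumerate}
\item The ratio of the fluctuation to the mean friction determines $m$, with closed-form coefficients for both weak and strong feedback [Eqs.~(\ref{meff}) and (\ref{s})].
\item The phase noise left after fitting any $k$ parameters has an explicit lower bound [Eq.~(\ref{bound})]. This gives a detection threshold and an error on $m$.
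\item The error of the fitted slope has a floor that is independent of the signal strength [Eq.~(\ref{floor})].
\end{enumerate}

The principle is that of Schottky \cite{Schottky}, who related the noise of a current to the charge of its carriers. Several other ingredients are known. These are the local diffusion coefficients \cite{Chandra}, their relation to friction \cite{NT}, the effective mass of wave interference patterns \cite{BFT}, and the diffusion of binaries under random forces \cite{CTH}. Stochastic effects on inspirals have been studied for gas \cite{gas} and for discrete stellar-mass black holes \cite{granular}, and Ref.~\cite{ident} analyzes the phase covariance produced by a general random torque. To our knowledge, the three results above have not been given before.

Section~\ref{model} describes the mini-spike. Section~\ref{waveform} derives the stochastic waveform, and Sec.~\ref{resolution} the measurement accuracy. We conclude in Sec.~\ref{conclusion}. Two proofs are placed in the appendices.

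\section{Mini-spike model}\label{model}

\subsection{Density and velocity distribution}

An object of mass $\mu$ moves on a quasi-circular orbit of radius $r$ around an IMBH of mass $M$. We write $q=\mu/M\ll1$ and $v^2=GM/r$. Before the inspiral, the spike is isotropic with density
\begin{equation}
\rho(r)=\rho_{\rm sp}(r_{\rm sp}/r)^{\alpha},\qquad 3/2\le\alpha<3 .
\end{equation}
Its mass per unit phase-space volume, at radius $r$ and speed $u<\sqrt2\,v$, is
\begin{equation}
F=\frac{\rho}{Zv^3}\left(2-\frac{u^2}{v^2}\right)^{p},\qquad
p=\alpha-\frac32,\qquad Z=2^{\alpha+1}\pi B\!\left(\tfrac32,\alpha-\tfrac12\right),
\label{F}
\end{equation}
where $B$ is the beta function. Throughout, $\rho$ denotes the unperturbed density. Our reference spike is that of Ref.~\cite{Eda}, with $\alpha=7/3$, $\rho_{\rm sp}=226\msol/{\rm pc}^3$ and $r_{\rm sp}=0.54$~pc.

\subsection{Constituents}

We assume that the initial single-particle states are populated independently, in a Gaussian state with mean occupation numbers $n=(2\pi\hbar)^3F/m^4$. For $n\ll1$ this is Poisson sampling of $F$, which describes compact objects. For $n\gg1$ it is the random-phase halo of a scalar boson \cite{Kim}. We define
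\begin{equation}
m_*=m(1+n)=m+(2\pi\hbar/m)^3F .
\label{mstar}
\end{equation}

We work in Newtonian gravity with quadrupole radiation reaction. The constituents are test particles in the field of the binary, and they are semiclassical, $mrv\gg\hbar$. Their encounters with the small object are treated as local and uncorrelated, to leading order in the Coulomb logarithm $\ln\Lambda$. Capture by either body is neglected.

\section{GW waveform}\label{waveform}

\subsection{Energy balance equation}

The orbital energy $E=-\mu v^2/2$ obeys
\begin{equation}
-dE=\pgw\,dt+dW,\qquad \pgw=\frac{32q^2v^{10}}{5Gc^5},
\label{balance}
\end{equation}
where $dW$ is the energy given to the DM. For a smooth weight $\chi(t)$, let $W[\chi]=\int\chi\,dW$. Since the constituents do not interact with each other, this is a one-body observable $\sum_{ij}W_{ij}a_i^\dagger a_j$, where $a_i$ annihilates the initial state $i$. Wick's theorem gives
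\begin{equation}
\langle W[\chi]\rangle=\sum_in_iW_{ii},\qquad
{\rm Var}\,W[\chi]=\sum_{ij}n_i(1+n_j)|W_{ij}|^2 .
\label{wick}
\end{equation}
This holds however strongly the binary disturbs the spike.

Let $\E$ be the binding energy of a constituent per unit mass, and let $\Delta_\chi=-\int\chi\,d\E$ along its trajectory. The semiclassical form of Eq.~(\ref{wick}) is an integral over initial conditions,
\begin{equation}
\langle W[\chi]\rangle=\int F\,\langle\Delta_\chi\rangle\,d^3x\,d^3u,\qquad
{\rm Var}\,W[\chi]=\int m_*F\,\langle\Delta_\chi^2\rangle\,d^3x\,d^3u .
\label{campbell}
\end{equation}
For $n\ll1$ this is Campbell's theorem. For $n\gg1$ it requires that $W_{ij}$ connect states of nearly equal occupation, which is the case in both limits below. Many constituents contribute, so $W[\chi]$ is Gaussian.

In both limits we will find that the noise is white:
\begin{equation}
\langle W[\chi]\rangle=\int\chi\,\pdf\,dt,\qquad {\rm Var}\,W[\chi]=\int\chi^2D\,dt .
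\label{white}
\end{equation}
We will also find that the ratio of noise to friction has the form
\begin{equation}
\meff\equiv\frac{D}{v^2\pdf}=C_1\,m+C_2\,\rho\left(\frac{2\pi\hbar}{mv}\right)^3 ,
\label{meff}
\end{equation}
where $C_1$ and $C_2$ depend only on $\alpha$.

The two limits are separated by the depletion time $t_{\rm dep}$. For $\alpha=7/3$, Eq.~(28) of Ref.~\cite{SK} gives $t_{\rm dep}\simeq0.23\,T_{\rm orb}/(q^2\ln\Lambda)$, where $T_{\rm orb}$ is the orbital period and $\Lambda\simeq0.3/q$.

\subsection{Weak feedback}

Suppose that $t_{\rm dep}$ is much longer than the inspiral time. Then $F$ keeps its initial form, and the squares of the individual kicks add in Eq.~(\ref{campbell}).

Let $\bm V=\bm v-\bm u$ be the relative velocity and $\theta$ its angle to $\bm v$. An encounter with impact parameter $b$ and azimuth $\varphi$ transfers the specific energy
\begin{equation}
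-\delta\E=v\left[\frac{2G\mu}{bV}\sin\theta\cos\varphi+\frac{2G^2\mu^2}{b^2V^3}\cos\theta\right].
\end{equation}
The mass flux of such encounters is $FV\,b\,db\,d\varphi\,d^3u$. Keeping the terms proportional to $\int db/b=\ln\Lambda$, we find
\begin{subequations}
\begin{align}
\pdf&=4\pi G^2\mu^2v\ln\Lambda\int F\,\frac{\cos\theta}{V^2}\,d^3u,\\
D&=4\pi G^2\mu^2v^2\ln\Lambda\int m_*F\,\frac{\sin^2\theta}{V}\,d^3u .
\end{align}
\end{subequations}

At fixed $\bm u$ we have $\cos\theta/V^2=-\partial_v(1/V)$ and $\sin^2\theta/V=\partial_v^2V$. Averaged over the direction of $\bm u$, $1/V$ becomes $1/\max(u,v)$. Likewise $V$ becomes $v+u^2/3v$ for $u<v$, and $u+v^2/3u$ for $u>v$. The two integrals are therefore
\begin{equation}
\frac{4\pi}{v^2}\int_0^vFu^2du
\quad\text{and}\quad
\frac{8\pi}{3}\left[\frac1{v^3}\int_0^vm_*Fu^4du+\int_v^{\sqrt2v}m_*Fu\,du\right].
\end{equation}
Inserting Eqs.~(\ref{F}) and (\ref{mstar}) gives Eq.~(\ref{meff}) with
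\begin{equation}
C_1=\frac{2J(p)}{3I(p)},\qquad C_2=\frac{2J(2p)}{3ZI(p)},
\label{Cweak}
\end{equation}
where
\begin{equation}
I(p)=\int_0^1y^2(2-y^2)^pdy,\qquad J(p)=\frac{6I(p)-1}{2p+5}+\frac1{2p+2}.
\end{equation}
The first term of $J$ equals $\int_0^1y^4(2-y^2)^pdy$, as one sees by integrating the derivative of $y^3(2-y^2)^{p+1}$.

In terms of the GW frequency $f\propto r^{-3/2}$, the relative strength of the friction is
\begin{equation}
\eta\equiv\frac{\pdf}{\pgw}=\frac{5\pi^2I(p)\ln\Lambda}{2Z}\,\frac{\rho r^3}{M}\left(\frac cv\right)^5\propto f^{-\gamma},\qquad\gamma=\frac{11-2\alpha}{3}.
\label{etaweak}
\end{equation}

\subsection{Strong feedback}

Now suppose that $t_{\rm dep}$ is much shorter than the times on which $r$ and $\chi$ change. We assume that the inspiral began far outside the observed radii, and that $\rho r^3\ll\mu$. A constituent then has its first encounters at the time $t_0$ when $r$ falls to its apocenter. If its eccentricity is $e$, its binding energy at that time is
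\begin{equation}
\E_0=\frac{v^2}{1+e}.
\end{equation}

Appendix~\ref{ejection} shows that at least 95\% of these constituents diffuse to $\E=0$, and that their mean ejection time $\langle t_{\rm ej}\rangle$ is proportional to $T_{\rm orb}/(q^2\ln\Lambda)$. We omit the remainder. Since the integrand of the variance in Eq.~(\ref{campbell}) is nonnegative, this can only underestimate the noise.

On a crossing orbit $0\le\E\le v^2$, so an integration by parts gives
\begin{equation}
\left|\Delta_\chi-\chi(t_0)\E_0\right|=\left|\int_{t_0}^{t_0+t_{\rm ej}}\dot\chi\,\E\,dt\right|\le v^2\,t_{\rm ej}\max|\dot\chi| .
\end{equation}
Hence $\Delta_\chi\to\chi(t_0)\E_0$ in the present limit. This depends only on the initial orbit, so $W_{ij}$ is diagonal. The noise comes from the fluctuating population of the orbits reached at each moment.

Kepler orbits with semimajor axis in $da$ and eccentricity in $de$ fill the phase-space volume $8\pi^3(GM)^{3/2}a^{1/2}da\,e\,de$. Setting $a=r/(1+e)$ and using Eq.~(\ref{F}), the mass reached per unit time is
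\begin{equation}
d\dot M=\frac{8\pi^3}{Z}\,\rho r^2|\dot r|\;e(1+e)^{\alpha-3}de .
\end{equation}
Equation~(\ref{campbell}) now takes the form (\ref{white}), with
\begin{equation}
\pdf=\int\E_0\,d\dot M,\qquad D=\int m_*\E_0^2\,d\dot M .
\end{equation}
On these orbits $F=(\rho/Zv^3)[2/(1+e)]^p$. We obtain Eq.~(\ref{meff}) with
\begin{equation}
C_1=\frac{Q(\alpha-5)}{Q(\alpha-4)},\qquad
C_2=\frac{2^pQ(-7/2)}{Z\,Q(\alpha-4)},\qquad
Q(l)=\int_0^1e(1+e)^l\,de .
\label{Cstrong}
\end{equation}
Because $v^2/2\le\E_0\le v^2$, the range $1/2\le C_1\le1$ holds for any spherical spike, whatever its profile or anisotropy.

Dividing $\pdf$ by $\pgw\simeq\mu v^2|\dot r|/2r$ gives
\begin{equation}
\eta=\frac{16\pi^3Q(\alpha-4)}{Z}\,\frac{\rho r^3}{\mu}\propto f^{-\gamma},\qquad\gamma=\frac{6-2\alpha}{3}.
\label{etastrong}
\end{equation}
This mean friction is an energy budget of the same kind as the shell model of Ref.~\cite{Kavanagh}. Here it serves to normalize the noise.

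Table~\ref{coeffs} compares the two limits. The mean frictions (\ref{etaweak}) and (\ref{etastrong}) can differ by orders of magnitude. For $\alpha=7/3$, in contrast, $C_1$ differs by about 20\% and $C_2$ by 7\%. Neither coefficient contains $\ln\Lambda$.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|}
\hline
$\alpha$ & $C_1$ (weak) & $C_1$ (strong) & $C_2$ (weak) & $C_2$ (strong)\\
\hline
$3/2$ & 1.40 & 0.66 & 0.118 & 0.055\\
$2$ & 0.95 & 0.65 & 0.087 & 0.075\\
$7/3$ & 0.79 & 0.64 & 0.079 & 0.085\\
$5/2$ & 0.72 & 0.64 & 0.076 & 0.088\\
\hline
\end{tabular}
\caption{Coefficients of Eq.~(\ref{meff}) for weak and strong feedback, from Eqs.~(\ref{Cweak}) and (\ref{Cstrong}).}
\label{coeffs}
\end{table}

\subsection{Waveform with phase noise}

Let $P=\pgw+\pdf$ and $\epsilon=\pdf/P=\eta/(1+\eta)$. The mean frequency $\bar f(t)$ follows from $P=\mu v^2\dot f/3f$. We write the actual frequency as $\bar f(t+X)$, with a small random time advance $X(t)$. Equation~(\ref{balance}) becomes
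\begin{equation}
P\,dX=dW-\pdf\,dt .
\end{equation}
For strong feedback, this neglects a relative correction of order $\epsilon\ll1$. By Eq.~(\ref{white}), $X$ has independent increments of variance $D\,dt/P^2$.

The time-domain phase is perturbed by $2\pi\int\dot fX\,dt=2\pi\int X\,df$. In the stationary phase approximation, the Fourier phase is perturbed by the opposite amount. With primes denoting $d/df$, this gives $\delta\Psi''=-2\pi X'$. The waveform is therefore
\begin{equation}
\tilde h(f)=|\tilde h(f)|\exp\left[i\Psi(f)+i\,\delta\Psi(f)\right],\qquad
\langle\delta\Psi''(f)\,\delta\Psi''(\hat f)\rangle=s(f)\,\delta(f-\hat f),
\end{equation}
with $s=4\pi^2D/(P^2\dot f)$. The mean phase obeys $\Psi''=2\pi/\dot f=\Psi_{\rm vac}''/(1+\eta)$. Substituting $D=\meff v^2\epsilon P$, we find
\begin{equation}
s(f)=3\,\frac{\meff}{\mu}\,\epsilon\,f\,\Psi''^{\,2}.
\label{s}
\end{equation}

For $\meff\to0$ and weak feedback, this is the waveform of Ref.~\cite{Eda} up to the normalization of the friction. Every factor in Eq.~(\ref{s}) other than $\meff$ is determined by the mean waveform, where post-Newtonian terms supply $\mu$. A measurement of $s$ thus gives $\meff$.

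For compact constituents $\meff$ is constant, while for bosons it grows as $f^{(2\alpha-3)/3}$. In principle this tells the two cases apart.

\section{Parameter resolution}\label{resolution}

\subsection{Fisher analysis with phase noise}

As usual in a Fisher analysis \cite{Finn}, we assume stationary Gaussian detector noise of spectral density $S_n$. We also assume a signal loud enough for its phase to be followed without cycle slips. In a band $f_1<f<f_2$, the measured phase residual is
\begin{equation}
R(f)=\delta\Psi+2\pi f\,\delta t_c-\delta\Phi_c+\sum_{a=1}^k\delta\vartheta_a\,\partial_a\Psi+R_{\rm det}.
\end{equation}
The detector term $R_{\rm det}$ has covariance $\delta(f-\hat f)/w(f)$, where $w=4|\tilde h|^2/S_n$. The integral of $w$ over the whole signal is the squared signal-to-noise ratio $\SN^2$.

Here $t_c$ and $\Phi_c$ are the coalescence time and phase. The $k$ functions $\partial_a\Psi$ are arbitrary. They may represent the binary parameters, the spike parameters, or errors in the model of the mean phase.

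A fit of these parameters absorbs much of $\delta\Psi$. To isolate the rest, we follow the treatment of pulsar timing noise \cite{DB} and use statistics that are insensitive to the fit:
\begin{equation}
Y[\chi]=\int\chi''R\,df,\qquad \chi=\chi'=0\ \text{at}\ f_1,f_2,\qquad\int\chi\,\partial_a\Psi''df=0 .
\label{Y}
\end{equation}
Two integrations by parts show that all $k+2$ parameters drop out, and that
\begin{equation}
{\rm Var}\,Y[\chi]=\int\frac{\chi''^{\,2}}{w}\,df+\int s\,\chi^2df .
\end{equation}

Diagonalizing the second quadratic form relative to the first gives independent Gaussian variables $Y_j$ with variances $1+\lambda_j$, where $\lambda_1\ge\lambda_2\ge\cdots$. Each $\lambda_j$ is proportional to the amplitude of $\meff$. The Fisher information on the logarithm of that amplitude is therefore
\begin{equation}
\Gamma=\frac12\sum_j\left(\frac{\lambda_j}{1+\lambda_j}\right)^2 .
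\label{Gamma}
\end{equation}

\subsection{Noise that survives the fit}

Let $x=f/f_1$ and $x_2=f_2/f_1$. Suppose that, throughout the band,
\begin{equation}
s\ge s_1x^{-\sigma},\qquad w\ge w_1x^{-\nu-1},\qquad
\beta\equiv\frac{\sigma+\nu-3}{4}\ge\max\left(|\nu-2|,\frac{|\nu|}{3}\right).
\label{hyp}
\end{equation}
Appendix~\ref{beam} proves that, for any choice of the $k$ functions $\partial_a\Psi$,
\begin{equation}
\lambda_j\ge\left[\frac{K}{\pi(j+k+0.51)}\right]^4,\qquad
K=f_1(s_1w_1)^{1/4}\,\frac{1-x_2^{-\beta}}{\beta}.
\label{bound}
\end{equation}
Thus each fitted parameter removes at most one mode, and no finite set of parameters can absorb the noise.

The bound gives a simple detection test. We claim a detection when $Y_1^2+Y_2^2>2\ln(1/p_0)$. The false alarm probability is $p_0$, and the detection probability is at least $p_0^{1/(1+\lambda_2)}$. We take $k=5$, for the two masses, one spin, $\rho_{\rm sp}$ and $\alpha$. Then $K=40$ gives $\lambda_2>8.2$, and a detection probability above 60\% at $p_0=1\%$. We adopt $K=40$ as the threshold. For other $k$, the required $\meff$ scales as $(k+2.51)^4$.

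The bound also gives the error. The summand of Eq.~(\ref{Gamma}) is at least $H(j+k+0.51)$, where $H(y)=[1+(\pi y/K)^4]^{-2}$ is decreasing and at most 1. Since $\int_0^\infty H\,dy=3K/(8\sqrt2)$, comparing the sum with the integral yields
\begin{equation}
\frac{\Delta\meff}{\meff}=\Gamma^{-1/2}\le\left[\frac{3K}{16\sqrt2}-\frac{k+1.51}{2}\right]^{-1/2},
\label{error}
\end{equation}
whenever the bracket is positive. For $k=5$, this is 70\% at $K=40$ and 32\% at $K=100$. For bosons at known $\rho$, the relative error of $m$ is three times smaller.

\subsection{Measurement accuracy: The constituent mass}

Consider the last $T=5$~yr of an inspiral with $\epsilon\ll1$, starting at frequency $f_1$. Then $f_1^2\Psi''(f_1)=16\pi f_1T/3$, $\Psi''\propto f^{-11/3}$ and $|\tilde h|^2\propto f^{-7/3}$.

We assume that $S_n$ increases above $f_1$, but no faster than $f^2$. This holds for the eLISA curve of Ref.~\cite{Eda} in the examples below. It implies $x^{-13/3}\le w/w(f_1)\le x^{-7/3}$. The upper inequality gives $\SN^2\le3f_1w(f_1)/4$, so we may take $\nu=10/3$ and $w_1=4\SN^2/3f_1$. Equations~(\ref{s}) and (\ref{bound}) then give
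\begin{equation}
K^4=4\SN^2\left(\frac{16\pi f_1T}{3}\right)^2\left(\frac{1-x_2^{-\beta}}{\beta}\right)^4\epsilon(f_1)\,\frac{\meff(f_1)}{\mu}.
\label{K}
\end{equation}
For $\alpha=7/3$, we have $\beta=5/3+\gamma/4$ for compact constituents, and $\beta$ is smaller by $5/36$ for bosons. In every case $\beta\ge4/3$, as Eq.~(\ref{hyp}) requires.

Table~\ref{reach} evaluates Eq.~(\ref{K}) for two binaries with $\mu=1\msol$ in the reference spike. The first is the reference binary of Ref.~\cite{Eda}. It has $t_{\rm dep}\simeq0.1$~yr at $f_1$, so we use the strong-feedback formulas. The second has $t_{\rm dep}\simeq150$~yr, and its feedback is weak. We set $x_2=3$ to exclude the late inspiral, where the feedback regime changes or the orbit becomes strongly relativistic.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$M/\msol$ & $f_1$ [mHz] & $v/c$ & $\rho r^3/\msol$ & $\epsilon$ & compact constituents & bosons\\
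\hline
$10^3$ & 22.6 & 0.070 & $2.4\times10^{-4}$ & $2.8\times10^{-3}$ & $m\gtrsim2\times10^{-9}\msol$ & $m\lesssim1.6\times10^{-12}$~eV\\
$3\times10^4$ & 9.7 & 0.165 & $7.6\times10^{-4}$ & $2.1\times10^{-3}$ & $m\gtrsim2\times10^{-8}\msol$ & $m\lesssim7\times10^{-14}$~eV\\
\hline
\end{tabular}
\caption{Constituent masses for which $K\ge40$ at $\SN=30$. Orbital quantities are evaluated at $f_1$. The last two columns scale as $\SN^{-2}$ and $\SN^{2/3}$, respectively.}
\label{reach}
\end{table}

The orbit of the reference binary initially encloses $4.6\times10^{-3}\msol$ of DM. The counting argument of Ref.~\cite{HNL} bounds $m$ by about this mass. The phase noise remains detectable when the same mass is divided among $2\times10^6$ objects. At the two boson thresholds, $mrv/\hbar$ is about 170 and 100, consistent with the semiclassical treatment.

These numbers are estimates, and we expect them to be accurate only within a factor of a few. For the reference binary, the relevant weights $\chi$ vary over about 0.3~yr, so the strong-feedback limit is only moderately well satisfied. Capture by the IMBH and relativistic effects will also change the coefficients.

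A limit obtained from the absence of noise needs no assumption about the age of the spike. A positive detection is more demanding, because the spike must have survived its own granularity. A compact constituent on a circular orbit at the initial radius merges through GW emission in a time $T\mu/m$, and eccentric ones merge sooner. An unaltered spike of age $10^{10}$~yr therefore requires $m\lesssim5\times10^{-10}\msol$, and hence $\SN\gtrsim60$ for the reference binary. Bosonic spikes are likewise subject to relaxation \cite{Kim}. At $\SN$ of several hundred, the threshold reaches $10^{-11}\msol$, near the upper edge of the open mass window for primordial black holes \cite{GK}.

\subsection{Measurement accuracy: The slope}

At high $\SN$, a template fit gives an unbiased estimate of $\alpha$ that is linear in $R$. Its smallest possible variance can only decrease if we remove the detector noise and treat the binary masses as known. In that case $R''$ contains white noise of intensity $s$, and the Fisher matrix of the mean phase is $\Gamma_{ab}=\int\partial_a\Psi''\,\partial_b\Psi''\,df/s$.

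Write $\eta=\eta_1x^{-\gamma}$ and $\zeta=\ln x$. In both feedback limits $d\gamma/d\alpha=-2/3$, so
\begin{equation}
\frac{\partial\ln\Psi''}{\partial\ln\eta_1}=-\epsilon,\qquad
\frac{\partial\ln\Psi''}{\partial\alpha}=-\frac23\,\epsilon\,\zeta .
\end{equation}
For compact constituents, we use Eq.~(\ref{s}) and marginalize over $\eta_1$ to obtain
\begin{equation}
\frac1{(\Delta\alpha)^2}\le\frac{4\mu}{27C_1m}\,\min_{\zeta_0}\int\epsilon\,(\zeta-\zeta_0)^2d\zeta .
\end{equation}
Since $\epsilon\le\eta_1\exp(-\gamma\zeta)$, the choice $\zeta_0=1/\gamma$ bounds the integral by $\eta_1/\gamma^3$. Hence
\begin{equation}
\Delta\alpha\ge\left(\frac{27\gamma^3C_1}{4\eta_1}\,\frac m\mu\right)^{1/2}
\label{floor}
\end{equation}
for every $\SN$.

For the reference binary with strong feedback, the floor is $11(m/\msol)^{1/2}$. In the static model of Ref.~\cite{Eda}, $\eta_1$ is of order unity. The relative error of order $10^{-6}$ found there is then attainable only for $m\lesssim10^{-13}\msol$.

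\section{Conclusion}\label{conclusion}

We have extended the waveform of an inspiral in a DM mini-spike from its mean to its fluctuations. The mean phase measures how much DM is present, and the phase noise measures the mass of its constituents. The conversion from noise to mass does not involve the Coulomb logarithm. For steep spikes, it is nearly the same whether the binary leaves the spike intact or ejects almost every constituent that it reaches. Equations~(\ref{bound}) and (\ref{error}) state how much of this information survives a fit with any finite number of parameters.

For compact constituents, the method measures a quantity to which the mean waveform is blind. For bosons, it uses a part of the signal that is independent of the one used in Refs.~\cite{Kim,VDKB}. We have not compared its reach with that of Ref.~\cite{VDKB}. For weakly interacting massive particles the noise is unobservably small.

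We have not evaluated Eq.~(\ref{campbell}) at intermediate feedback strength, nor for eccentric or relativistic orbits. For compact constituents, the first of these needs only the second moment of the energy exchange of a single constituent, which existing three-body calculations could record. In real data, the noise would also have to be distinguished from other random torques, such as those of gas \cite{gas}. Its predicted frequency dependence provides one test.

\appendix

\section{The ejection time}\label{ejection}

We hold the binary at fixed radius and use units $r=v=1$, so that $G\mu=q$. Between encounters, a constituent keeps its binding energy $\E$ and its axial angular momentum $L_z$. Its speed $V$ relative to the small object, at the position of that object, satisfies $V^2=3-2\E-2L_z$. An encounter only rotates $\bm V$, so $V$ is constant throughout. This is Tisserand's relation. With $\xi=\cos\theta$,
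\begin{equation}
\E=1-\frac{u^2}{2}=V(\xi-\xi_0),\qquad\xi_0=\frac{V^2-1}{2V}.
\end{equation}
Ejection is possible when $\xi_0>-1$, that is, when $V>\sqrt2-1$.

At its first encounter, the constituent is at apocenter. If its inclination is $i$, then $V^2=1+u^2-2u\cos i$. The condition $V\le\sqrt2-1$ requires
\begin{equation}
\cos i\ge\frac{2\sqrt2-2+u^2}{2u}\ge\left(2\sqrt2-2\right)^{1/2}>0.91 .
\end{equation}
In a spherical spike $\cos i$ is uniform on $[-1,1]$, so fewer than 4.5\% of the constituents satisfy this condition.

For the others, we use \"Opik's phase average \cite{Opik}. Relativistic precession mixes the pericenter angle well within $t_{\rm dep}$. The orbital period is $T_p=2\pi(2\E)^{-3/2}$. The radial probability density is $2/(T_p|u_r|)$, and the probability per solid angle in the plane of the binary is $1/(2\pi^2\sin i)$. The mean number density of one constituent at the small object is thus
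\begin{equation}
\mathcal N=\frac{1}{\pi^2T_p|u_r|\sin i}\ge\frac{\E^{3/2}}{\pi^3},
\end{equation}
where we used $|u_r|\le\sqrt2$.

Each encounter deflects $\bm V$ by the angle $2q/(bV^2)$, with uniform azimuth. The mean square deflection therefore grows at the rate $8\pi q^2\mathcal N\ln\Lambda/V^3$. The direction of $\bm V$ diffuses on the unit sphere with generator $\mathcal R\nabla^2$, where
\begin{equation}
\mathcal R=\frac{2\pi q^2\mathcal N\ln\Lambda}{V^3}\ge\mathcal R_0\,\E^{3/2},\qquad
\mathcal R_0=\frac{2q^2\ln\Lambda}{\pi^2V^3}.
\end{equation}

Define $U(\xi)\ge0$ on $[\xi_0,1]$ by $U(\xi_0)=0$ and
\begin{equation}
(1-\xi^2)\frac{dU}{d\xi}=2V^{-3/2}\left[(\xi-\xi_0)^{-1/2}-(1-\xi_0)^{-1/2}\right].
\end{equation}
This function is increasing and regular at $\xi=1$, and it satisfies $\nabla^2U=-\E^{-3/2}$. Hence $\mathcal R\nabla^2U\le-\mathcal R_0$ until ejection. Dynkin's formula then gives $\mathcal R_0\langle t_{\rm ej}\rangle\le U(1)$.

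With $y=(\xi-\xi_0)^{1/2}$ and $y_1=(1-\xi_0)^{1/2}$,
\begin{equation}
U(1)=\frac{4}{V^{3/2}y_1}\int_0^{y_1}\frac{dy}{(1+\xi)(y+y_1)}\le\frac{4\ln2}{V^{3/2}(1+\xi_0)\,y_1}.
\end{equation}
Using $T_{\rm orb}=2\pi$, we conclude that
\begin{equation}
\langle t_{\rm ej}\rangle\le\frac{\pi\ln2\;V^{3/2}}{(1+\xi_0)(1-\xi_0)^{1/2}}\;\frac{T_{\rm orb}}{q^2\ln\Lambda}.
\end{equation}
This is finite for every bound constituent with $V>\sqrt2-1$. In the strong-feedback limit it is a vanishing fraction of the inspiral time, which justifies holding $r$ fixed.

\section{Proof of the eigenvalue bound}\label{beam}

By the min-max principle, it is enough to find a $j$-dimensional space of functions that satisfy Eq.~(\ref{Y}) and on which the ratio
\begin{equation}
\lambda[\chi]=\frac{\int s\chi^2df}{\int\chi''^{\,2}w^{-1}df}\ \ge\ s_1w_1f_1^4\,\frac{\int x^{-\sigma}\chi^2dx}{\int x^{\nu+1}\chi_{xx}^2dx}
\label{rayleigh}
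\end{equation}
is at least the bound in Eq.~(\ref{bound}).

Set $\zeta=\ln x$ and $\chi=x^{1-\nu/2}g(\zeta)$. Both $g$ and $g_\zeta$ vanish at the ends of the band. For real constants $a$ and $b$, integration by parts gives
\begin{equation}
\mathcal I(a,b)\equiv\int\left[(\partial_\zeta+a)(\partial_\zeta+b)g\right]^2d\zeta
=\int\left[g_{\zeta\zeta}^2+(a^2+b^2)g_\zeta^2+a^2b^2g^2\right]d\zeta .
\end{equation}
This is nondecreasing in $|a|$ and in $|b|$. The last denominator in Eq.~(\ref{rayleigh}) equals $\mathcal I(1-\nu/2,-\nu/2)$. By Eq.~(\ref{hyp}), it is at most $\mathcal I(-\beta/2,-3\beta/2)$.

Now set $z=x^{-\beta}$ and $\phi(z)=z^{3/2}g$. Since $\partial_\zeta=-\beta z\,\partial_z$, we have
\begin{equation}
\phi_{zz}=\beta^{-2}z^{-1/2}(\partial_\zeta-\beta/2)(\partial_\zeta-3\beta/2)g .
\end{equation}
It follows that
\begin{equation}
\mathcal I(-\beta/2,-3\beta/2)=\beta^3\int\phi_{zz}^2\,dz,\qquad
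\int x^{-\sigma}\chi^2dx=\int z^4g^2d\zeta=\beta^{-1}\int\phi^2dz .
\end{equation}
The variable $z$ covers an interval of length $\ell=1-x_2^{-\beta}$, and $\phi=\phi_z=0$ at both ends. Therefore
\begin{equation}
\lambda[\chi]\ge\frac{K^4}{\ell^4}\,\frac{\int\phi^2dz}{\int\phi_{zz}^2dz}.
\end{equation}

The last ratio is the inverse Rayleigh quotient of a uniform beam clamped at both ends. The beam eigenvalues are $(\kappa_l/\ell)^4$, where $\kappa_l$ is the $l$th positive root of $\cos\kappa\cosh\kappa=1$. The first root is $4.730$, so
\begin{equation}
\left|\kappa_l-(l+\tfrac12)\pi\right|=\arcsin(1/\cosh\kappa_l)<0.01\pi .
\end{equation}
On the span of the first $j+k$ beam modes, $\lambda[\chi]\ge(K/\kappa_{j+k})^4$. The $k$ linear conditions in Eq.~(\ref{Y}) leave a subspace of dimension at least $j$. This proves Eq.~(\ref{bound}).

\end{document}
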